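# Exact finite-size behaviour of the microcanonical specific heat of the two-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum of the microcanonical specific heat of small spin systems can decrease as the system grows. So far this has been described by a scaling ansatz with an undetermined regular correction. We derive the size dependence rigorously for the Ising model on the periodic square lattice. The maximum has a complete asymptotic expansion in inverse powers of $\ln L$ with explicit coefficients. It exceeds the canonical maximum by a term of order $1/\ln L$, so the correction is not regular in $1/L$. We also prove a parameter-free evolution law, in which the fourth derivative of the entropy opposes the growth of the maximum.

## 1. Introduction

The canonical and microcanonical descriptions of a finite system differ most strongly near a critical point. Behringer, Pleimling and Hüller [1] found a striking example in Ising and Potts models. With increasing linear size $L$, the maximum of the microcanonical specific heat first falls and only later rises.

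They described this back-bending through the curvature $A_2$ of the entropy at the pseudo-critical energy. For an algebraic singularity they proposed $A_2=B_2^{(0)}l^{\alpha/\nu}+C_2(l)$, with $l=1/L$ and a regular function $C_2$. For the two-dimensional Ising model they proposed

$$1/A_2=\tilde B_2^{(0)}\ln L+\tilde C_2(l).\tag{1}$$

The amplitudes and corrections were left open, and the back-bending was attributed to a correction of suitable sign. Other microcanonical scaling theories [2–5] likewise start from an ansatz.

In the present work we prove (1) for periodic boundaries, determine its amplitude, and obtain the correction to all orders in $1/\ln L$. We also show that the energy distribution obeys a heat equation in $\ln L$, which identifies the term that drives the back-bending. No scaling hypothesis is used.

Section 2 fixes the definitions and Section 3 states the results. They are derived in Section 4. Section 5 compares them with earlier work, and an appendix treats the canonical scaling function.

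## 2. Temperature and curvature in the microcanonical ensemble

Consider $\mathcal H=-\sum_{\langle i,j\rangle}\sigma_i\sigma_j$ on the $L\times L$ torus, with $N=L^2$. The energies lie in $-2N+4\mathbb Z$. Let $\Omega(E)$ be their degeneracy and $S=\ln\Omega$.

Derivatives are taken as central differences. With $\delta f(E)=f(E+2)-f(E-2)$, put

$$\beta=\frac{S(E+4)-S(E-4)}8,\qquad s_2=\frac{N\,\delta^2S}{4^2},\qquad s_4=\frac{N^3\,\delta^4S}{4^4}.$$

Thus $s_2$ and $s_4$ are the second and fourth derivatives of the entropy density with respect to $e=E/N$. To exclude the irregular levels near the ground state, we restrict $e$ to a compact interval $I\subset(-2,0)$ with $e_c=-\sqrt2$ in its interior.

The canonical inverse temperature is $K$, with critical value $K_c=\frac12\ln(1+\sqrt2)$. We write $Z(K)$ for the partition function, $U=-\partial_K\ln Z$ for the mean energy, and $v_L(K)=N^{-1}\partial_K^2\ln Z$. Let $K(E)$ solve $U(K)=E$. Since $U/N$ converges to Onsager's energy, $K(E)$ stays in a compact interval $J\subset(0,\infty)$ for large $L$.

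Below, $c$ and $C$ denote positive constants that are uniform in $L$ and in $K\in J$. The symbol $\tilde O$ denotes a bound that holds up to a power of $\ln L$.

## 3. Microcanonical specific heat

### 3.1 General discussion

The two specific heats are $c_{\rm mic}=-\beta^2/s_2$ and $c_{\rm can}=K^2v_L$. As in [1], let $e_{\rm pc}$ maximise $s_2$, and set

$$A_2(L)=s_2(e_{\rm pc}),\qquad A_4(L)=s_4(e_{\rm pc})/6 .$$

The results involve the canonical scaling function of Ferdinand and Fisher [6], which we write as

$$F(y)=e^{2\pi^2gy^2}R(y)\prod_{n\in\mathbb Z\times(\mathbb Z+\frac12)}\Big[\Big(1+\frac{y^2}{|n|^2}\Big)e^{-y^2/|n|^2}\Big]^{1/2}.\tag{2}$$

Here $R=2+a+b$, with

$$a(y)=\prod_{j\ge0}\coth^2\!\Big(\pi\sqrt{y^2+(j+\tfrac12)^2}\Big),\qquad b(y)=\tanh(\pi y)\prod_{j\ge1}\tanh^2\!\Big(\pi\sqrt{y^2+j^2}\Big).$$

With Euler's constant $\gamma_E$,

$$2\pi g=\gamma_E+\ln\frac{2^{5/2}}\pi+\sum_{j\ge0}\frac{\coth\pi(j+\frac12)-1}{j+\frac12}.$$

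Put $\psi(\tau)=\ln F(2\tau/\pi)-\tau^2$. The appendix proves the following.

**Lemma 1.** *The function $\psi''$ has a unique global maximum on the real line, at a point $\tau_*<0$, and $\psi^{(4)}(\tau_*)<0$.*

We abbreviate

$$\psi_k=\psi^{(k)}(\tau_*),\qquad v_0=\frac8\pi\ln L,\qquad v=v_0+\psi_2 .$$

### 3.2 Exact results

The first result covers all energies at once, including the critical one.

**Theorem 1.** *For large $L$, we have $s_2<0$ throughout $I$. With $K=K(E)$,*

$$|c_{\rm mic}(E)-c_{\rm can}(K)|\le\frac{C}{(1+L|K-K_c|)^2\,v_L(K)}\le\frac{C'}{\ln L}.$$

The second result describes the peak and shows that the rate $1/\ln L$ is sharp.

**Theorem 2.** *There are constants $D_j$ such that, for every $k$,*

$$-\frac1{A_2}=v+\sum_{j=1}^k\frac{D_j}{v^j}+O(v^{-k-1}).\tag{3}$$

*The first two are*

$$D_1=-\frac{\psi_4}2>0,\qquad D_2=\frac18\Big(\psi_6-\frac{\psi_5^2}{\psi_4}\Big).$$

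*Up to errors $O(\ln L/L)$, the maxima of the specific heats are $c^{\max}_{\rm mic}=-K_c^2/A_2$ and $c^{\max}_{\rm can}=K_c^2v$. Moreover,*

$$e_{\rm pc}=e_c+\frac{8|\tau_*|}\pi\frac{\ln L}L+O(1/L).$$

Hence $\tilde B_2^{(0)}=-8/\pi$ in (1). The correction $\tilde C_2=-\psi_2-D_1/v-\dots$ approaches its limit more slowly than any power of $l$.

The series at the end of the appendix, summed by hand, give $\tau_*\approx-0.1588$, $\psi_2\approx1.037$, $D_1\approx13.95$ and $D_2\approx86$. In particular,

$$c_{\rm mic}^{\max}\approx0.4945\ln L+0.2014+\frac{1.06}{\ln L}+\dots$$

No proof depends on these rounded values.

Consecutive sizes differ by $O(1/L)$, which is smaller than every term in (3). Monotonicity therefore needs a separate result.

**Theorem 3.** *Let $\Gamma_L=-3A_4/(L^2A_2^2)$. Then*

$$A_2(L+1)-A_2(L)=\frac{8A_2^2}{\pi L}\,(1-\Gamma_L)+\tilde O(L^{-2}),\tag{4}$$

$$c^{\max}_{\rm mic}(L+1)-c^{\max}_{\rm mic}(L)=\frac{8K_c^2}{\pi L}\,(1-\Gamma_L)+\tilde O(L^{-2}).\tag{5}$$

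*Furthermore $\Gamma_L\sim D_1/v^2$. In particular, $A_2$ and $c_{\rm mic}^{\max}$ are strictly increasing for all large $L$.*

The term 1 in (5) is the canonical growth rate. The quartic coefficient $A_4$ opposes it, and the leading term changes sign at $\Gamma_L=1$. This criterion involves the entropy of a single lattice.

It also follows that $A_2$ is not monotonic when $-5/4\in I$. For $L=4$, single flipped spins give $\Omega(-24)=32$ and adjacent pairs give $\Omega(-20)=64$. Non-adjacent pairs give $\Omega(-16)\ge176$. Since $32\cdot176>64^2$, we have $A_2(4)>0$. For large $L$, however, $A_2$ increases to zero from below. It therefore has a negative minimum at a finite size.

The theorems do not locate this minimum. As an indication only, $v+D_1/v+D_2/v^2$ is smallest near $L=8$, among the very small lattices where [1] reports the effect.

## 4. Microscopic theory for finite systems

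### 4.1 The partition function

Put

$$m=\sqrt2\,(\sinh^{1/2}2K-\sinh^{-1/2}2K),\qquad w=m^2 .$$

Then $m(K_c)=0$, $m'(K_c)=4$ and $w''(K_c)=32$. Define $\gamma_p$ by $2\sinh(\gamma_p/2)=[w+4\sin^2(p/2)]^{1/2}$, with the signed root $m$ at $p=0$. Let $\Lambda_+=\frac{2\pi}L\mathbb Z$ and $\Lambda_-=\frac{2\pi}L(\mathbb Z+\frac12)$, both modulo $2\pi$.

Kaufman's formula [7], in the form given in [6, 8], is

$$Z=\tfrac12(2\sinh2K)^{N/2}(Z_1+Z_2+Z_3+Z_4).$$

Here $Z_1$ and $Z_2$ are the products of $2\cosh(L\gamma_p/2)$ and of $2\sinh(L\gamma_p/2)$ over $p\in\Lambda_-$. The same products over $\Lambda_+$ give $Z_3$ and $Z_4$.

Factorising the hyperbolic functions gives

$$Z_i^2=\prod_{p,q}(w+\lambda),\qquad\lambda=4\sin^2\frac p2+4\sin^2\frac q2,$$

where $(p,q)$ runs over one of the four sets $\Lambda_\pm\times\Lambda_\pm$. Modes pair up under reflection, except for some with $\lambda\ge4$ and the zero mode of $Z_4$. Each $Z_i$ is thus analytic in a fixed neighbourhood of $K_c$. Exchanging $p$ and $q$ shows that $Z_2=Z_3$, so

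$$Z=\tfrac12(2\sinh2K)^{N/2}Z_2R_L,\qquad R_L=2+\prod_{\Lambda_-}\coth\frac{L\gamma_p}2+\prod_{\Lambda_+}\tanh\frac{L\gamma_p}2.\tag{6}$$

For real $K$ we have $R_L\ge2$.

For $K\in J$, write $r=|K-K_c|+1/L$ and $w_0=w(K)$. Non-zero modes satisfy $w_0+\lambda\asymp r^2+\lambda$, and at most $CNx$ of them have $\lambda\le x$. Comparison with integrals gives

$$\frac1N\sum_{\lambda>0}\frac1{w_0+\lambda}=\frac1{2\pi}\ln\frac1r+O(1),\qquad\frac1N\sum_{\lambda>0}(r^2+\lambda)^{-k/2}\le C_kr^{2-k}\quad(k\ge3).\tag{7}$$

### 4.2 Complex temperatures

We begin with the conditioning argument of Dobrushin and Tirozzi [9]. Choose $cN$ sites at mutual distance at least three, and sum over their spins with all other spins fixed. A site whose neighbours sum to $h$ contributes the factor $|\cosh(K+it)h|/\cosh Kh$ to $|Z(K+it)|/Z(K)$.

This factor is at most 1. It is at most $1-ct^2$ if $|h|=2$ and $|t|\le\pi/4$. Whatever the spins outside the four neighbours, the event $|h|=2$ has probability at least $c$. Averaging one site at a time gives

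$$|Z(K+it)|\le Z(K)e^{-cNt^2},\qquad|t|\le\pi/4.\tag{8}$$

Expanding at $t=0$ shows that $v_L\ge c$.

**Lemma 2.** *We have $v_L(K)=\frac8\pi\ln(1/r)+O(1)$. In a disc $|z-K|\le cr$, the function $Z$ has no zeros, and $|\partial^k\ln Z|\le C_kNr^{2-k}$ for $k\ge3$.*

*Proof.* For small $c$, every non-zero mode satisfies $|w-w_0|\le\frac12(w_0+\lambda)$ in the disc. Also $|w'|\le Cr$. Hence $|\partial^k\ln(w+\lambda)|\le C_k(r^2+\lambda)^{-k/2}$, and (7) gives the required bound for $\ln Z_2$. For the second derivative,

$$N^{-1}\partial_K^2\ln Z_2=\frac{w''}{4\pi}\ln\frac1r+O(1),\qquad w''=32+O(r).$$

In the disc, $\operatorname{Re}\gamma_p\ge c|\sin(p/2)|$ for $p\ne0$. The products in (6) over these momenta are therefore bounded. The remaining factor $\tanh(L\gamma_0/2)$ is bounded too, because either $|L\gamma_0/2|\le1$ or $\pm\gamma_0$ lies within an angle $\pi/4$ of the positive axis.

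Thus $|R_L|\le C$ in the disc, while $R_L\ge2$ at its centre. By Cauchy's estimates, $R_L$ has no zeros in a smaller disc. There $|\partial^k\ln R_L|\le C_kr^{-k}\le C_kNr^{2-k}$. The prefactor in (6) contributes $O(N)$ to each derivative. ∎

Put $\ell(x)=\ln(C_0/x)$, with $C_0$ so large that $\ell\ge1$ for all arguments used. Then $v_L\asymp\ell(r)$. Near $K_c$ we need a logarithmic improvement of (8).

**Lemma 3.** *For $|t|\le\pi/4$,*

$$|Z(K+it)|\le CZ(K)\exp[-cNt^2\ell(r+|t|)].$$

*Proof.* By (8) we may assume that $\bar r=r+|t|$ is below a small constant. For $w=w(K+it)$, Taylor expansion gives $\operatorname{Re}w\le w_0-15t^2$ and $|w|^2\le w_0^2+Ct^2\bar r^2$. Therefore

$$\frac{|w+\lambda|^2}{(w_0+\lambda)^2}\le1-\frac{30t^2\lambda}{(w_0+\lambda)^2}+\frac{Ct^2\bar r^2}{(w_0+\lambda)^2}.$$

Take logarithms and sum over the modes. Those with $\lambda\ge\bar r^2$ contribute at most $-cNt^2\ln(1/\bar r)+CNt^2$.

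The other non-zero modes contribute at most $CNt^2$. Indeed, for $|t|\le r$ there are $O(Nr^2)$ of them, each giving at most $Ct^2/r^2$. For $|t|>r$, the counting bound gives at most $CN\int_0^\infty\ln(1+Ct^4/x^2)\,dx$.

The prefactor in Kaufman's formula grows by at most $e^{CNt^2}$. For the zero mode, $|m(K+it)|\le C\bar r$, and at real $K$

$$|Z_4/m|\le Z_2\,|\tanh(L\gamma_0/2)/m|\le CZ_2/r.$$

This mode costs a factor $C\bar r/r\le C(1+L|t|)\le C'e^{Nt^2}$.

Finally, at real $K$, each of $Z_1,Z_2,Z_3$ is at most $\sum_iZ_i$. For small $\bar r$, the logarithm dominates all the terms $CNt^2$. ∎

### 4.3 The critical window

**Lemma 4.** *Let $K=K_c+z/L$ and $y=Lm(K)/2\pi$. Uniformly for bounded complex $z$,*

$$Z(K)=\zeta_L(\sinh2K)^{N/2}L^{\pi y^2}\big[F(y)+O(L^{-2}\ln L)\big],$$

*where $\zeta_L$ does not depend on $z$.*

*Proof.* We have $Z_2(K)/Z_2(K_c)=\prod(1+w/\lambda)^{1/2}$. Split off the factor $\exp(\frac w2\sum\lambda^{-1})$. Differentiating $\ln Z_2$ with respect to $w$ at $K_c$ gives

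$$\frac1N\sum\frac1\lambda=\frac1L\sum_{p\in\Lambda_-}\frac{\coth(L\gamma_p/2)}{2\sinh\gamma_p}=\frac{\ln L}{2\pi}+g+O(L^{-2}).$$

For the last step we use the known critical sum [8, eq. (4.10)]

$$\frac1L\sum_{p\in\Lambda_-}\frac2{\sinh\gamma_p}=\frac2\pi\Big(\ln L+\gamma_E+\ln\frac{2^{5/2}}\pi\Big)+O(L^{-2}).$$

The terms containing $\coth-1$ converge exponentially and give the series in $g$. The split-off factor is thus $L^{\pi y^2}e^{2\pi^2gy^2}[1+O(L^{-2})]$.

Now fix a circle $|y|=\text{const}\notin\frac12\mathbb Z$. The mode $2\pi n/L$ has $w/\lambda=y^2|n|^{-2}[1+O(|n|^2/N)]$. The remaining product therefore equals that in (2), with relative error

$$O\Big(N^{-1}\sum_{|n|\le L}|n|^{-2}\Big)=O(L^{-2}\ln L).$$

For $p=2\pi j/L$ we have $L\gamma_p/2=\pi\sqrt{y^2+j^2}+O((1+|j|^3)/N)$. The factors of $R_L$ tend to 1 exponentially in $|j|$, so $R_L=R+O(L^{-2})$ on the circle. The maximum principle extends the estimate to its interior and shows that $F$ is entire. ∎

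For real $L$, define

$$\mathcal Z(z,L)=e^{-\sqrt2Lz}(\sinh2K)^{N/2}L^{\pi y^2}F(y).$$

Both $y$ and $\frac N2\ln\sinh2K-\sqrt2Lz$ are analytic in $z$ and $1/L$. At $1/L=0$ they equal $2z/\pi$ and $-z^2$. Consequently, for bounded $z$,

$$\mathcal Z=e^{v_0z^2/2}\big[e^{\psi(z)}+O(\ln L/L)\big],\tag{9}$$

$$L\partial_L\mathcal Z=\frac4\pi z^2\mathcal Z+e^{v_0z^2/2}\,O(\ln L/L).\tag{10}$$

By Cauchy's formula, (9) may be differentiated. At $K=K_c+\tau/L$ with bounded real $\tau$, it gives, up to errors $O(\ln L/L)$,

$$\frac{U-Ne_c}L=-v_0\tau-\psi'(\tau),\qquad v_L=V:=v_0+\psi''(\tau),\qquad L^{-k}\partial_K^k\ln Z=\psi^{(k)}(\tau)\quad(k\ge3).\tag{11}$$

### 4.4 The density of states

Let $\Delta^2=Nv_L(K)$ and $x=(E-U)/\Delta$. Fourier inversion gives exactly

$$\Omega(E)=\frac{4Z(K)e^{KE}}\Delta\,\rho(x),\qquad\rho(x)=\frac1{2\pi}\int_{|\xi|\le\pi\Delta/4}e^{i\xi x}\varphi(\xi)\,d\xi,\tag{12}$$

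where $\varphi(\xi)=e^{i\xi U/\Delta}Z(K+i\xi/\Delta)/Z(K)$. The integral defines $\rho$ for all real $x$.

The expansion parameter is $\epsilon=1/(\Delta r)$. It satisfies $\epsilon^2\le1/v_L$. It also satisfies $\epsilon^2\le C/\ln L$, as one sees by treating $r\le L^{-1/2}$ and $r>L^{-1/2}$ separately. By Lemma 2, the normalised cumulants obey

$$\mu_k:=(-\Delta)^{-k}\partial_K^k\ln Z=O(\epsilon^{k-2}/v_L).$$

For $|\xi|\le c/\epsilon$, Lemma 2 controls the Taylor remainders of $\ln\varphi$ and gives $|\ln\varphi+\xi^2/2|\le\xi^2/4$. For larger $|\xi|$ we use Lemma 3. Since $x\ell(x)$ is increasing, $\ell(r+|t|)\ge cr\ell(r)/|t|$ in this range. Hence $|\varphi(\xi)|\le Ce^{-c|\xi|/\epsilon}$, and the range contributes $O(e^{-c/\epsilon^2})$ to each derivative of $\rho$.

Expanding under the integral gives the Edgeworth series

$$\rho(x)=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\Big[1+\frac{\mu_3}6H_3+\frac{\mu_4}{24}H_4+\frac{\mu_3^2}{72}H_6+\dots\Big],\tag{13}$$

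with Hermite polynomials $H_k(x)$. Count $\mu_j$ as order $\epsilon^{j-2}$. Keeping all terms below order $\epsilon^k$ leaves an error $O(\epsilon^k/v_L)$, and the same holds for each derivative in $x$. For bounded $x$, central differences of $\ln\rho$ equal derivatives up to $O(\Delta^{-2})$.

*Proof of Theorem 1.* Take $K=K(E)$, so that $x=0$. Since $H_3''(0)=0$, equation (13) gives $(\ln\rho)''(0)=-1+O(\epsilon^2/v_L)$ and $(\ln\rho)'(0)=O(\epsilon/v_L)$. Using $\Delta^{-1}=\epsilon r$ and $r^2v_L\le C$, we obtain

$$-1/s_2=v_L+O(\epsilon^2),\qquad\beta=K+O(\epsilon^2r/v_L).\tag{14}$$

Thus $s_2<0$ and $c_{\rm mic}=K^2v_L+O(\epsilon^2)$, as claimed. ∎

*Proof of Theorem 2.* By (14) and Lemma 2, $-1/s_2=\frac8\pi\ln(1/r)+O(1)$. Both specific heats equal $K_c^2$ times this expression, up to $O(1)$. All three maxima therefore occur at bounded $\tau=L(K-K_c)$.

For bounded $\tau$, (11) gives $\mu_k=(-1)^k\psi^{(k)}(\tau)V^{-k/2}+O(\ln L/L)$. By parity, only integer powers of $1/V$ occur in $(\ln\rho)''(0)$. The first terms are

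$$(\ln\rho)''(0)=-1-\tfrac12\mu_4+\mu_3^2+\tfrac18\mu_6+O(V^{-4}).$$

Therefore

$$-\frac1{s_2}=V-\frac{\psi^{(4)}(\tau)}{2V}+\frac{\psi'''(\tau)^2+\psi^{(6)}(\tau)/8}{V^2}+\dots,\tag{15}$$

to any order, with coefficients analytic in $\tau$.

Allowed energies are spaced by $O(1/L)$ in $\tau$, which is negligible at every order. By Lemma 1 and the implicit function theorem, the maximum of each truncation of (15) has an expansion in $1/v$. This proves (3).

For $\tau$ near $\tau_*$, the terms of (15) through order $v^{-2}$ are

$$v-\frac{\psi_4}{2v}+\frac{\psi_6}{8v^2}+\frac{\psi_4}2(\tau-\tau_*)^2-\frac{\psi_5}{2v}(\tau-\tau_*).$$

Maximising gives $D_1$, $D_2$ and $\tau-\tau_*=O(1/v)$. Equation (11) then gives $e_{\rm pc}$. Finally, $\beta$ and $K$ both equal $K_c+O(1/L)$ in the window, which gives the two specific-heat maxima. ∎

### 4.5 Evolution with the system size

*Proof of Theorem 3.* Let $L$ range over the real interval $[L_0,L_0+1]$, where $L_0$ is a large integer. Put $X=(E-Ne_c)/L$. We work in the region $|X-X_*|\le v^{1/2}$, where $X_*=-v_0\tau_*-\psi'(\tau_*)$ is evaluated at $L_0$. For a large fixed $T$, define

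$$P(X,L)=\frac1{2\pi}\int_{-T}^Te^{zX}\mathcal Z(z,L)\,dt,\qquad z=\tau_*+it,$$

and let $M=e^{\tau_*X+v_0\tau_*^2/2}$. All estimates below also hold after a fixed number of differentiations in $X$.

For integer $L$, compare $P$ with the exact integral (12) at $K=K_c+\tau_*/L$. By Lemma 3, the range $|t|>T$ contributes $O(ML^{-3})$ once $T$ is large enough. By Lemma 4, the error in the remaining range is $M\tilde O(L^{-2})$. Equation (13) shows that $P\asymp Mv^{-1/2}$, and by (10) this persists for non-integer $L$.

Set $\Sigma=\ln P$ and $u=\Sigma_{XX}$. Allowed values of $X$ are spaced by $4/L$. At these values, up to errors $\tilde O(L^{-2})$,

$$\beta=K_c+\Sigma_X/L,\qquad s_2=u,\qquad s_4/L^2=u_{XX}.\tag{16}$$

Since $\psi_3=0$, equation (13) gives

$$u=-v^{-1}[1+o(1)],\qquad u_{XX}=\psi_4v^{-4}[1+o(1)],\qquad u_X(X_*)=O(v^{-4}).$$

Thus $u$ is strictly concave in the region, with a unique maximum at $X_m(L)=X_*+O(1)$. The maximiser of $s_2$ lies in this region by Theorem 2. By (16) and concavity, it lies within $\tilde O(1/L)$ of $X_m$. Hence, for integer $L$,

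$$A_2=u(X_m,L)+\tilde O(L^{-2}),\qquad6A_4/L^2=u_{XX}(X_m,L)+\tilde O(1/L).\tag{17}$$

This already gives $\Gamma_L\sim D_1/v^2$.

Inserting (10) into the definition of $P$ gives the heat equation

$$L\partial_LP=\frac4\pi P_{XX}+M\tilde O(1/L).$$

Divide by $P$ and differentiate twice in $X$:

$$L\partial_Lu=\frac4\pi\big(u_{XX}+2u^2+2\Sigma_Xu_X\big)+\tilde O(1/L).$$

At $X_m$ we have $u_X=0$, so

$$\frac d{dL}u(X_m(L),L)=\frac8{\pi L}\Big(u^2+\frac12u_{XX}\Big)+\tilde O(L^{-2}).$$

Since $dX_m/dL=-\partial_Lu_X/u_{XX}=\tilde O(1/L)$, the bracket varies by $\tilde O(1/L)$ over the interval. Integrating and using (17) proves (4).

For (5), equation (16) gives $c_{\rm mic}=-K_c^2/u+G(X,L)/L+\tilde O(L^{-2})$. Here $G$, its $X$-derivatives and $L\partial_LG$ are all $\tilde O(1)$. The maximiser of $c_{\rm mic}$ lies in our region by (15). Perturbing the non-degenerate maximum of $-1/u$ gives

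$$c_{\rm mic}^{\max}=-K_c^2/A_2+G(X_m,L)/L+\tilde O(L^{-2}).$$

The second term changes by only $\tilde O(L^{-2})$ from $L_0$ to $L_0+1$. Thus (5) follows from (4). ∎

### 4.6 Algebraic singularities

The same calculation gives a conditional statement for $\alpha>0$. Put $\eta=L^{-\alpha/\nu}=N/L^{2/\nu}$. Bruce and Wilding [2] argued that a background $b_0$ in $v_L$ acts on the critical distribution of $(E-Ne_c)/L^{1/\nu}$ as a Gaussian convolution.

Assume accordingly that, on the relevant interval, an interpolation of this distribution equals $P_0+\frac12b_0\eta P_0''+o(\eta)$ in $C^4$. Assume also that $P_0$ is smooth and positive, and that $u_0=(\ln P_0)''$ has a unique maximum there, at an interior point. Two differentiations of the logarithm then give

$$A_2=\eta u_0+b_0\eta^2\big(u_0^2+\tfrac12u_0''\big)+o(\eta^2),$$

evaluated at that maximum. The correction is generically of order $l^{2\alpha/\nu}$. For the three-state Potts model this is $l^{4/5}$, which dominates a regular term linear in $l$. We do not prove the assumption for any model.

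## 5. Conclusions

For the periodic two-dimensional Ising model, the proposed law (1) is now a theorem, with an exact amplitude and a complete logarithmic expansion. The term that opposes the growth of the peak is neither regular nor adjustable. It is fixed by the fourth derivative of the canonical scaling function, and it enters the evolution law (4) through $A_4$.

The closest earlier work is that of Bruce and Wilding [2]. They expanded the microcanonical specific heat formally in energy cumulants. Their eq. (59) contains the fourth-cumulant term that appears in (15), and they recognised that a negative background enhances it. They treated $\alpha>0$, where the normalised cumulants stay of order one and the expansion is uncontrolled. Lemmas 2 and 3 make it controlled, to all orders, in the logarithmic case.

The canonical scaling function is due to Ferdinand and Fisher [6], who located its maximum numerically. Deserno [10] compared the two specific heats on a $32\times32$ lattice. Central limit theorems for the critical energy are known (see Jiang [11] and references there), but weak convergence does not determine the curvature of the entropy. To our knowledge, Theorems 1–3 are new.

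Open boundaries, the three-dimensional Ising model and the Potts model are not covered by these theorems. Locating the turning point rigorously would require explicit error constants at small $L$.

## Appendix. Proof of Lemma 1

Put $Q=(1+4y^2)R$ and $\kappa=(\ln Q)''$. Removing the two points $n=(0,\pm\frac12)$ from (2) gives

$$(\ln F)''=4\pi^2g-8+\kappa-h,\qquad h=\sum_{|n|^2\ge5/4}\frac{y^2(3|n|^2+y^2)}{|n|^2(|n|^2+y^2)^2}.$$

Term by term, $h\ge h(0)=0$. Also $yh'\ge0$ for $|y|\le\frac12$, and $h''\ge0$ for $|y|\le\frac15$.

The rapidly converging products for $a$ and $b$ give, to the digits shown,

$$Q(0)=3.189,\quad Q'(0)=3.118,\quad Q''(0)=22.924,\quad Q'''(0)=13.725,\quad a''(0)=-2.590.$$

In particular, $\kappa(0)>6.23$.

**Derivative bounds.** Write $a=\coth^2(\pi\sqrt{y^2+1/4})\,(1+f_a)$ and $b=\tanh(\pi y)\,(1-f_b)$. Put

$$Q_a=(1+4y^2)\operatorname{csch}^2\big(\pi\sqrt{y^2+1/4}\big),\qquad Q_b=(1+4y^2)\tanh\pi y .$$

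Then

$$Q=3(1+4y^2)+Q_a+Q_b+(1+4y^2+Q_a)f_a-Q_bf_b.\tag{18}$$

By Euler's products, $Q_a$ and the functions $\operatorname{csch}^2$ and $\operatorname{sech}^2$ of $\pi\sqrt{y^2+c^2}$ are positive multiples of products of factors $(1+y^2/c_k)^{-1}$ with $c_k>0$. They are therefore Fourier transforms of positive measures, as are $a$ and $f_a$. The signed measure of $f_b$ is dominated by that of $\tilde f_b=\prod_{j\ge1}[1+\operatorname{sech}^2(\pi\sqrt{y^2+j^2})]-1$.

For such a function, Hölder's inequality gives $|f^{(k)}(y)|\le f(0)^{1-k/4}f^{(4)}(0)^{k/4}$ for $k\le4$. The pairs $(f(0),f^{(4)}(0))$ are at most $(0.19,\,21.7)$ for $Q_a$, $(0.00033,\,0.02)$ for $f_a$, and $(0.0075,\,1.02)$ for $\tilde f_b$. Hence

$$|Q_a^{(k)}|\le0.19\cdot3.3^k,\qquad|f_a^{(k)}|\le0.0004\cdot3.4^k,\qquad|f_b^{(k)}|\le0.008\cdot3.4^k .$$

From $\pi\tanh\pi y=\int_0^\infty\sin(\xi y)\operatorname{csch}(\xi/2)\,d\xi$ we obtain

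$$Q_b'''(y)=\frac2\pi\int_0^\infty\xi^3\cos(\xi y)\operatorname{csch}^3(\xi/2)\,d\xi .$$

So $|Q_b'''|$ and $|Q_b^{(5)}|$ are bounded by their values at zero, which are below $13.4$ and $64.7$. On $|y|\le\frac12$, the derivatives of $Q_b$ of orders $0,\dots,4$ are therefore bounded by $1.84,\ 4.82,\ 6.7,\ 13.4,\ 32.4$. Leibniz's rule in (18) gives

$$|Q^{(4)}|\le21.7+32.4+0.8+13.5<70,\qquad|y|\le\tfrac12.\tag{19}$$

**Location of the maxima.** For $|y|\ge\frac12$ we have $(\ln(1+4y^2))''\le0$, so $\kappa\le R''/R$. Since $|a''|\le2.6$, $|b''|\le8$ and $R\ge2$, this gives $\kappa\le5.3<\kappa(0)$.

Every global maximum of $\kappa-h$ thus lies in $|y|<\frac12$. It satisfies $\kappa>6.23$ and $\kappa'=h'$. With $\omega_j=Q^{(j)}/Q$, the second condition reads

$$Q'''-(3\kappa+\omega_1^2)Q'=h'Q.\tag{20}$$

Taylor's theorem with (19) gives $Q''\ge7$ on $|y|\le\frac12$, and it excludes two intervals.

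- On $[0,\frac12]$ we have $Q'\ge3.11$ and $Q'''\le48.8$. The left side of (20) is negative, while the right side is non-negative.
- On $[-\frac12,-\frac15]$ we have $Q'\le-1.09-7(|y|-\frac15)$ and $Q'''\ge13.7-70|y|$. The left side is positive, while the right side is non-positive.

All global maxima therefore lie in $(-\frac15,0)$.

**Strict concavity.** On $[-\frac15,0]$, Taylor's theorem gives

$$2.96\le Q\le3.19,\quad-1.29\le Q'\le3.12,\quad Q''\ge18.7,\quad-0.3\le Q'''\le27.8.$$

Thus $\omega_2\ge5.86$ and $\omega_1'=\omega_2-\omega_1^2>0$. It follows that $-0.44\le\omega_1\le\omega_1(0)<1$. Now

$$\kappa''=\omega_4-4\omega_3\omega_1+\big(-3\omega_2^2+12\omega_2\omega_1^2-6\omega_1^4\big).$$

For $\omega_1\ge0$, the three terms are at most $23.7$, $0.5$ and $-38$. For $\omega_1<0$, they are at most $23.7$, $17$ and $-89$. In both cases $(\kappa-h)''<0$, so the maximum is unique and non-degenerate. ∎

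The rounded values in Section 3.2 follow from $g=0.214242$ and the expansions

$$Q=3.18921+3.11817y+11.46203y^2+2.28756y^3+0.9010y^4-0.6155y^5-1.179y^6+0.286y^7+1.34y^8+\dots,$$

$$h=12.483y^2-12.25y^4+12.4y^6+\dots$$

The maximum lies at $y\approx-0.1011$.
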